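\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\eps{\varepsilon}
\def\A{\mathcal{A}}
\def\M{\mathsf{M}}
\def\m{\mathfrak{m}}

\begin{document}

\title[Border complexity of power series composition]{The border complexity of composition\\ and reversion of formal power series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that, over every field, composition and reversion of power series modulo $x^n$ have border nonscalar complexity $\Theta(n)$, and that their total border complexity is at most a constant times the cost of one polynomial multiplication. The best previous bounds, exact or approximate, are larger by a factor $\log n$. The proof diagonalizes a $q$-deformation of a multiplication operator. It extends to noncommutative graded algebras and to formal diffeomorphisms in several variables. The corresponding question for exact circuits remains open.
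\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sect:intro}

Composition and reversion are the product and the inverse in the Fa\`a di Bruno group of formal diffeomorphisms, and they are basic operations in computer algebra. Let $\M(n)$ be the cost of multiplying two polynomials of degree less than $n$. The first $n$ coefficients of the reciprocal, logarithm or exponential of a series can be found with $O(\M(n))$ operations. Over an infinite field only $O(n)$ of these need be nonscalar multiplications \cite{BCS}. Whether composition is equally cheap, or is truly harder than multiplication, has been open since the work of Brent and Kung \cite{BK}. They proved that composition and reversion have the same complexity up to constant factors, and gave the bound $O(\M(n)(n\log n)^{1/2})$. Faster methods followed for complex coefficients in a numerical model \cite{Ritzmann}, in small characteristic \cite{Bernstein}, for special inner series \cite{BSS}, and by way of modular composition \cite{KU,NSSV}. Kinoshita and Li \cite{KL} then reached $O(\M(n)\log n)$ over any commutative ring, which is the best bound known. No superlinear lower bound is available.

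The question can also be asked for border complexity, where a map may be obtained as a limit of maps computed by small circuits. This measure originates in work on matrix multiplication \cite{BCRL}. It is the one that is bounded by any lower bound argument which survives passage to a limit. Andrews, Kumar and Rai \cite[Section 3.1]{AKR} gave a short border algorithm for the composition $f(g)$. It evaluates $g$ at $n$ infinitesimal points, evaluates $f$ at the resulting values, and interpolates. The middle step is a multipoint evaluation at variable points, so the factor $\log n$ is present there too.

The present work settles the question for border complexity. Composition, reversion and power projection are approximated by circuits of size $O(\M(n))$ with $O(n)$ nonscalar multiplications, and the second bound is optimal. Table~\ref{tbl:bounds} gives the comparison. In contrast, composition modulo a separable polynomial needs order $n\log n$ nonscalar multiplications even in the border, so the gain cannot come from evaluation at points. It should be stressed that the exact bound of Kinoshita and Li is not improved here. What follows for exact circuits is that a superlinear lower bound on their nonscalar complexity would give an unbounded ratio between exact and border complexity.

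\begin{table}[t]
\caption{Upper bounds for composition modulo $x^n$ over an infinite field}
\label{tbl:bounds}
\begin{tabular}{|l|c|c|c|} \hline
reference & model & size & nonscalar multiplications \\ \hline
Brent--Kung \cite{BK} & exact & $O(\M(n)(n\log n)^{1/2})$ & $O(n^{3/2}(\log n)^{1/2})$ \\
Kinoshita--Li \cite{KL} & exact & $O(\M(n)\log n)$ & $O(n\log n)$ \\
Andrews--Kumar--Rai \cite{AKR} & border & $O(\M(n)\log n)$ & $O(n\log n)$ \\
Theorem~\ref{thm:composition} & border & $O(\M(n))$ & $O(n)$ \\ \hline
\end{tabular}
\end{table}

The method is to perturb the operator of multiplication by $1+g$ with the dilation $x\mapsto qx$. The perturbed operator is diagonalizable, and the change of basis is multiplication by a single series. Any polynomial in this operator can therefore be applied with a few products, and composition is recovered at $q=1$. Only the grading is used, and commutativity plays no role. The telescoping behind the diagonalization is classical in the theory of $q$-Lagrange inversion, and is due in that setting to Garsia \cite{Garsia}. (See also Gessel \cite{Gessel}.) Perturbing a triangular Toeplitz matrix in order to diagonalize it goes back to Bini \cite{Bini}, who used a different perturbation.

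\smallskip

Section~\ref{sect:prelim} fixes the model of computation. The deformed substitution, its diagonalization and its cost are treated in Section~\ref{sect:deformation} for an arbitrary graded algebra. Section~\ref{sect:series} applies this to power series in one and several variables, and closes with the lower bounds.

\section{Preliminaries}
\label{sect:prelim}

Throughout, $K$ is an arbitrary field, $\eps$ is an indeterminate, and
\[
	\Lambda:=K(\eps),\qquad q:=1+\eps .
\]
In every characteristic, $q^j\neq 1$ for all $j\geq 1$. A {\it circuit} is a straight-line program with inputs $z=(z_1,\ldots,z_N)$, constants from $\Lambda$, and operations $+,-,\times$. Its {\it size} is the number of operations. A multiplication is {\it nonscalar} if both factors depend on the inputs. Polynomials and truncated series are given by their coefficients. A general reference is \cite{BCS}.

\begin{defn}
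\label{def:border}
A circuit {\it approximates} a polynomial map $\Phi\in K[z]^r$ if its output lies in $K[\eps][z]^r$ and becomes $\Phi$ at $\eps=0$. The least number of nonscalar multiplications in such a circuit is the {\it border nonscalar complexity} of $\Phi$. A family of maps has {\it cost} $(s,t)$ if it is approximated by circuits which have size $O(s)$ and, at the same time, $O(t)$ nonscalar multiplications.
\end{defn}

The constants and the intermediate results of such a circuit may have poles at $\eps=0$. Only the output is required to be regular there.

\begin{lem}
\label{lem:closure}
Suppose $\Phi$ is obtained by successively applying polynomial maps $\Phi_1,\ldots,\Phi_r$ over $K$ to inputs and earlier results. If each $\Phi_i$ is replaced by a circuit approximating it, then the resulting circuit approximates $\Phi$.
\end{lem}

\begin{proof}
Substituting polynomials with coefficients in $K[\eps]$ into one another gives polynomials with coefficients in $K[\eps]$, and this commutes with setting $\eps=0$.
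\end{proof}

Fix a function $\M$ such that two polynomials of degree less than $n$ can be multiplied by a bilinear circuit of size at most $\M(n)$. Here bilinear means that each nonscalar multiplication takes a linear form in the first polynomial and a linear form in the second. As usual, it is assumed that $\M(n)/n$ is nondecreasing and $\M(2n)=O(\M(n))$. One can take $\M(n)=O(n\log n\log\log n)$ over every field \cite{CK}, and $\M(n)=O(n\log n)$ over $\mathbb{C}$.

By bilinearity, multiplication by a {\em fixed} polynomial in $\Lambda[x]$ of degree $O(n)$ takes $O(\M(n))$ operations, none of them nonscalar. Bostan and Schost \cite{BS} showed that evaluation and interpolation at $n$ distinct points in geometric progression each reduce to a bounded number of diagonal scalings and products by fixed polynomials of degree $O(n)$. Using the points $1,q,\ldots,q^{2n-2}$, the product of two variable polynomials of degree less than $n$ is thus computed exactly by a circuit of size $O(\M(n))$ with $2n-1$ nonscalar multiplications. For fixed $k$, Kronecker substitution gives the same for
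\[
	K[x_1,\ldots,x_k]/(x_1^{n_1},\ldots,x_k^{n_k}),
\]
with size $O(\M(n_1\cdots n_k))$ and $O(n_1\cdots n_k)$ nonscalar multiplications.

Newton iterations will run through the precisions
\[
	s_0:=n,\qquad s_{i+1}:=\lceil s_i/2\rceil ,
\]
in reverse order, where the sequence stops at the first $s_\ell=1$. Since $\sum_i s_i=O(n)$, it follows for every integer $D\geq1$ that
\begin{equation}
\label{eq:geometric}
	\sum_{i=0}^{\ell}\M(s_iD)\leq\frac{\M(nD)}{n}\sum_{i=0}^{\ell}s_i=O(\M(nD)).
\end{equation}
Finally, the theorem of Baur and Strassen \cite{BaurStrassen} is needed. If a polynomial is computed by a circuit of size $s$ with $t$ nonscalar multiplications, then all its first partial derivatives are computed by a circuit of size $O(s)$ with $O(t)$ nonscalar multiplications.

\section{Deformed substitution in a graded algebra}
\label{sect:deformation}

Let $R$ be a commutative $K$-algebra and $\A=\bigoplus_{j=0}^{n-1}\A_j$ a graded associative unital $R$-algebra, not necessarily commutative. Products of degree $n$ or more vanish. Set
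\[
	\A_\Lambda:=\A\otimes_K\Lambda,\qquad \A[\eps]:=\A\otimes_K K[\eps]\subseteq\A_\Lambda .
\]
The component of degree $j$ of $v\in\A_\Lambda$ is written $v_j$, and $I_s$ denotes the ideal of $\A_\Lambda$ consisting of the elements with no component of degree less than $s$. The {\it dilation}
\[
	\sigma(v):=\sum_{j}q^jv_j
\]
is an $R\otimes_K\Lambda$-algebra automorphism of $\A_\Lambda$. The main example is $\A=R[x]/(x^n)$, where $\sigma(v)(x)=v(qx)$.

The data to be composed are a polynomial $f=\sum_{k<n}f_ky^k\in R[y]$ and an element $g\in\A$. It is assumed that the component of degree zero of $g$ is a scalar $c\in R$, and that $\gamma:=1+c$ is invertible in $R$. When circuits are discussed, the coordinates of $f$ and $g$ are indeterminates, which are understood to be adjoined to $R$.

\begin{defn}
\label{def:qsub}
Define a linear operator on $\A_\Lambda$ and a polynomial by
\[
	T_g(v):=(1+g)\,\sigma(v),\qquad
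	P_f(y):=\sum_{k<n}f_k\prod_{i=0}^{k-1}(y-q^i).
\]
The {\it deformed substitution} of $g$ into $f$ is $f\circ_q g:=P_f(T_g)(1)$.
\end{defn}

\begin{lem}
\label{lem:limit}
The element $f\circ_qg$ lies in $\A[\eps]$, and its value at $\eps=0$ is $f(g)$.
\end{lem}

\begin{proof}
The operator $T_g$ preserves $\A[\eps]$, and modulo $\eps$ it is left multiplication by $1+g$. The coefficients of $P_f$ lie in $R[\eps]$, and modulo $\eps$ one has $P_f(y)=f(y-1)$. Hence $P_f(T_g)(1)$ reduces to $f((1+g)-1)=f(g)$.
\end{proof}

\begin{example}
\label{ex:three}
Let $\A=K[x]/(x^3)$ and $g=g_1x+g_2x^2$, where now $g_1,g_2$ are scalars. Then $(T_g-1)(1)=g$ and $(T_g-q)(g)=q(g_1^2+\eps g_2)x^2$. Therefore,
\[
	f\circ_qg=f_0+f_1g_1x+\big(f_1g_2+qf_2g_1^2+\eps qf_2g_2\big)x^2 .
\]
\end{example}

Consider next the element $u:=\gamma^{-1}(1+g)\in 1+I_1$ and the $q$-difference equation
\begin{equation}
\label{eq:qdiff}
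	\sigma(A)=Au,\qquad A\in1+I_1 .
\end{equation}
In degree $j\geq1$ it reads
\begin{equation}
\label{eq:recursion}
	(q^j-1)A_j=\sum_{i=0}^{j-1}A_iu_{j-i}.
\end{equation}
Since $q^j-1$ is invertible in $\Lambda$, there is exactly one solution $A$. For the same reason, any $B\in1+I_1$ which satisfies \eqref{eq:qdiff} modulo $I_s$ is congruent to $A$ modulo $I_s$. The element $A$ is invertible because $I_1$ is nilpotent.

\begin{thm}
\label{thm:diagonal}
With $A$ as in \eqref{eq:qdiff} and $\lambda_j:=P_f(\gamma q^j)$,
\begin{equation}
\label{eq:formula}
	f\circ_qg=A^{-1}\sum_{j=0}^{n-1}\lambda_jA_j .
\end{equation}
\end{thm}

\begin{proof}
For every $v\in\A_\Lambda$,
\[
	A\,T_g(v)=\gamma\,Au\,\sigma(v)=\gamma\,\sigma(A)\sigma(v)=\gamma\,\sigma(Av).
\]
So left multiplication by $A$ conjugates $T_g$ to $\gamma\sigma$, and consequently
\[
	A\,P_f(T_g)(v)=P_f(\gamma\sigma)(Av).
\]
The operator $P_f(\gamma\sigma)$ multiplies the component of degree $j$ by $\lambda_j$. Now take $v=1$.
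\end{proof}

\begin{example}
In Example~\ref{ex:three} one has $\gamma=1$. The coefficients of $x$ and $x^2$ in $A$ are
\[
	a_1=\frac{g_1}{\eps},\qquad a_2=\frac{g_2+g_1^2/\eps}{q^2-1},
\]
while
\[
	\lambda_0=f_0,\qquad \lambda_1=f_0+\eps f_1,\qquad \lambda_2=f_0+(q^2-1)(f_1+\eps qf_2).
\]
The coefficient of $x^2$ on the right-hand side of \eqref{eq:formula} is
\[
	(\lambda_2-\lambda_0)a_2-(\lambda_1-\lambda_0)a_1^2
	=(f_1+\eps qf_2)\Big(g_2+\frac{g_1^2}{\eps}\Big)-\frac{f_1g_1^2}{\eps}.
\]
The poles cancel, and the earlier value is recovered.
\end{example}

\begin{rem}
\label{rem:origin}
Let $\A=K[x]/(x^n)$ and $c=0$. Then \eqref{eq:qdiff} gives
\[
	u(x)u(qx)\cdots u(q^{k-1}x)=A(q^kx)/A(x),
\]
which is the telescoping used by Garsia \cite{Garsia}. In characteristic zero there is an additive counterpart, namely the familiar gauge identity
\[
	g+\eps x\frac{d}{dx}=E^{-1}\Big(\eps x\frac{d}{dx}\Big)E,\qquad
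	E=\exp\Big(\frac1\eps\int_0^x\frac{g(t)}{t}\,dt\Big).
\]
The multiplicative form is preferred for two reasons. It is valid in every characteristic, and its eigenvalues form a geometric progression, on which polynomials can be evaluated quickly.
\end{rem}

\subsection{Cost of the diagonalization}
\label{ssect:cost}

The two ingredients of \eqref{eq:formula} are now computed. The first lemma is a noncommutative form of the Newton iteration for $q$-difference equations. (Compare \cite{BCLSS}.) On $I_1$ the operator $\sigma-1$ is invertible, its inverse being a scaling of each homogeneous component.

\begin{lem}
\label{lem:newton}
Let $1\leq s<s'\leq2s$, and suppose $B\equiv A$ and $V\equiv A^{-1}$ modulo $I_s$. Define
\begin{align*}
	r&:=Bu-\sigma(B), & \delta&:=(\sigma-1)^{-1}\big(r\,\sigma(V)\big),\\
	B'&:=B+\delta B, & V'&:=V+V(1-B'V).
\end{align*}
Then $B'\equiv A$ and $V'\equiv A^{-1}$ modulo $I_{s'}$. In particular, $A$ and $A^{-1}$ are obtained with five products and a bounded number of additions and scalings in each of the algebras $\A_\Lambda/I_{s_i}$, $0\leq i<\ell$.
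\end{lem}

\begin{proof}
By assumption $r\in I_s$, so $\delta$ is defined and lies in $I_s$. Therefore $\delta Bu\equiv\delta\sigma(B)$ modulo $I_{2s}$, and
\begin{align*}
	\sigma(B')-B'u&=-r+\sigma(\delta)\sigma(B)-\delta Bu\\
	&\equiv-r+(\sigma(\delta)-\delta)\,\sigma(B)=r\,\big(\sigma(VB)-1\big)\equiv0 \pmod{I_{2s}},
\end{align*}
since $VB-1\in I_s$. As $B'\in1+I_1$, this gives $B'\equiv A$ modulo $I_{2s}$.

Next, $\rho:=1-B'V$ lies in $I_s$, and $B'V'=(1-\rho)(1+\rho)=1-\rho^2$. Hence $V'\equiv A^{-1}$ modulo $I_{2s}$. The iteration starts from $B=V=1$ at precision $s_\ell=1$, and $s_i\leq2s_{i+1}$ for all $i<\ell$.
\end{proof}

The second lemma combines the conversion from the Newton basis on a geometric progression \cite{BS} with Bluestein's chirp transform \cite{Bluestein}.

\begin{lem}
\label{lem:eigenvalues}
The values $\lambda_0,\ldots,\lambda_{n-1}$ are obtained from $f$ and $\gamma$ by two products with fixed polynomials in $\Lambda[y]$ of degree less than $2n$, together with $O(n)$ scalings by constants and $O(n)$ products in $R\otimes_K\Lambda$. If $\gamma=1$, the products in $R\otimes_K\Lambda$ are not needed.
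\end{lem}

\begin{proof}
Put $[k]!:=\prod_{i=1}^k(1+q+\cdots+q^{i-1})$, which is a nonzero element of $\Lambda$. The $q$-binomial theorem states that
\[
	\prod_{i=0}^{k-1}(y-q^i)=\sum_{l=0}^k\frac{[k]!}{[l]!\,[k-l]!}\,(-1)^{k-l}q^{\binom{k-l}{2}}y^l .
\]
The coefficient of $y^l$ in $P_f$ is thus
\[
	p_l=\frac1{[l]!}\sum_{k=l}^{n-1}\big([k]!\,f_k\big)\,\frac{(-1)^{k-l}q^{\binom{k-l}{2}}}{[k-l]!}.
\]
After reversing the sequence $([k]!f_k)_k$, all these sums are coefficients of one product with a fixed polynomial. Next, compute $\gamma^l$ and $p_l\gamma^l$ for $l<n$. From $jl=\binom{j+l}2-\binom j2-\binom l2$ it follows that
\[
	\lambda_j=q^{-\binom j2}\sum_{l=0}^{n-1}\big(p_l\gamma^lq^{-\binom l2}\big)\,q^{\binom{j+l}2}.
\]
After a reversal, these sums are coefficients of one product with $\sum_{i\leq2n-2}q^{\binom i2}y^i$.
\end{proof}

\begin{thm}
\label{thm:graded}
Let $\A=\bigoplus_{j<n}\A_j$ be a finite dimensional graded $K$-algebra with a fixed homogeneous basis. Suppose the product in $\A_\Lambda/I_s$ is computed by a circuit of size at most $\mu(s)$ with at most $\nu(s)$ nonscalar multiplications, where $\mu(s)$ and $\nu(s)$ are at least the dimension of $\A_\Lambda/I_s$. Then the map $(f,g)\mapsto f(g)$, for $\deg f<n$ and $g\in\bigoplus_{j\geq1}\A_j$, has cost
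\[
	\Big(\M(n)+\sum_{i=0}^{\ell}\mu(s_i),\ \sum_{i=0}^{\ell}\nu(s_i)\Big).
\]
\end{thm}

\begin{proof}
Here $\gamma=1$ and $u=1+g$. Lemma~\ref{lem:newton} gives $A$ and $A^{-1}$ within the stated bounds. Lemma~\ref{lem:eigenvalues} gives the $\lambda_j$ with $O(\M(n))$ operations, none of them nonscalar. Forming $\sum_j\lambda_jA_j$ takes $\dim\A$ multiplications, and one more product in $\A_\Lambda$ yields the right-hand side of \eqref{eq:formula}. By Theorem~\ref{thm:diagonal} this circuit computes $f\circ_qg$ exactly. By Lemma~\ref{lem:limit} it approximates $f(g)$.
\end{proof}

\begin{rem}
The general purpose method of Paterson and Stockmeyer \cite{PS} evaluates $f(g)$ exactly with order $\sqrt n$ products in $\A$. Theorem~\ref{thm:graded} uses $O(\log n)$ products, at geometrically decreasing precisions. For example, suppose $r\times r$ matrices can be multiplied by a bilinear circuit with $t$ nonscalar multiplications. Then an arbitrary scalar series can be applied to an $r\times r$ matrix series without constant term, modulo $x^n$, with border nonscalar complexity $O(nt)$.
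\end{rem}

\section{Composition and reversion of power series}
\label{sect:series}

The results above are now specialized to the Fa\`a di Bruno group and the operations related to it. The main statement is immediate.

\begin{thm}
\label{thm:composition}
Over every field, the composition map
\[
	(f,g)\mapsto f(g)\bmod x^n,\qquad \deg f<n,\quad \deg g<n,\quad g(0)=0,
\]
has cost $(\M(n),n)$.
\end{thm}

\begin{proof}
Apply Theorem~\ref{thm:graded} to $\A=K[x]/(x^n)$, with $\mu(s)=O(\M(s))$ and $\nu(s)=O(s)$, and use \eqref{eq:geometric}.
\end{proof}

\begin{rem}
\label{rem:constant}
If $f$ is regarded as a polynomial, the constant term $c=g(0)$ may be left free. The same bounds then hold for a circuit containing one division, namely $\gamma^{-1}=1/(1+c)$. Indeed, forming $u$ and the products in Lemma~\ref{lem:eigenvalues} adds only $O(n)$ multiplications.
\end{rem}

\subsection{Reversion and power projection}
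\label{ssect:reversion}

The {\it reversion} of $g=x+g_2x^2+\cdots$ is the series $h=x+h_2x^2+\cdots$ with $g(h)=x$. A general invertible linear coefficient is reduced to this case by one division and a rescaling. The {\it power projection} of a series $g$ with $g(0)=0$ along a linear form $w$ on $K[x]/(x^n)$ is the sequence $(w(g^k))_{k<n}$. The reduction of reversion to composition used below is that of Brent and Kung \cite{BK}.

\begin{thm}
\label{thm:reversion}
Over every field, reversion modulo $x^n$ and power projection have cost $(\M(n),n)$.
\end{thm}

\begin{proof}
Let $h$ be the reversion of $g$, and suppose $H\equiv h$ modulo $x^s$, where $s\geq2$. Expanding $g(h)$ about $H$ gives
\[
	g(H)-x\equiv g'(H)(H-h)\pmod{x^{2s}}
\]
in every characteristic. The series $g'(H)$ has constant term $1$, and so
\begin{equation}
\label{eq:reversion}
	h\equiv H-\frac{g(H)-x}{g'(H)}\pmod{x^{2s}}.
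\end{equation}
This step consists of two compositions, one product and one reciprocal of a series with constant term $1$, all modulo $x^{2s}$. Each is a polynomial map of cost $(\M(s),s)$, by Theorem~\ref{thm:composition} and the usual Newton iteration for reciprocals. Start from $H=x$ and $s=2$, and double $s$ until it is at least $n$. Lemma~\ref{lem:closure} shows that the resulting circuit approximates reversion, and the costs add up to $(\M(n),n)$.

For power projection, append to the circuit of Theorem~\ref{thm:composition} the $n$ products and the sum needed to apply $w$. The output lies in $K[\eps][f,g,w]$ and reduces to $\sum_kf_kw(g^k)$ at $\eps=0$. Differentiation with respect to $f_k$ commutes with this reduction. The Baur--Strassen theorem, followed by the substitution $f=0$, therefore gives a circuit of the required cost approximating all the $w(g^k)$.
\end{proof}

\subsection{Formal diffeomorphisms in several variables}
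\label{ssect:multivariable}

Fix $k\geq1$, and let $\m$ be the ideal generated by $x_1,\ldots,x_k$. A formal diffeomorphism $g=(g_1,\ldots,g_k)$ is {\it tangent to the identity} if $g_i\equiv x_i$ modulo $\m^2$ for all $i$. Such a map is {\it elementary} if $g_i=x_i$ for all but at most one index. In this subsection the implied constants depend on $k$.

\begin{thm}
\label{thm:multivariable}
Over every field, the maps $(F,g)\mapsto F\circ g$ and $g\mapsto g^{-1}$ modulo $\m^n$ have cost $(\M(n^k),n^k)$. Here $F$ is a series in $k$ variables and $g$ is tangent to the identity.
\end{thm}

\begin{proof}
First let $g$ be elementary, with nontrivial component $G=g_r$, and write $x'$ for the variables other than $x_r$. Take
\[
	R=K[x']/(x_i^n: i\neq r),\qquad \A=R[x_r]/(x_r^n),
\]
graded by the degree in $x_r$, and put $D:=\dim R=n^{k-1}$. Regard $F$ as a polynomial over $R$ in its $r$-th argument. Then $F\circ g$ is the reduction modulo $\m^n$ of $F(G)\in\A$.

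The component $c=G|_{x_r=0}$ satisfies $c^{kn}=0$ in $R$. Thus $\gamma^{-1}=\sum_{i<kn}(-c)^i$ is obtained with $O(n)$ products in $R$, and Theorem~\ref{thm:diagonal} applies. Forming $u$, the products in Lemma~\ref{lem:eigenvalues} and the terms $\lambda_jA_j$ takes another $O(n)$ products in $R$. All of these together have size $O(n\M(D))=O(\M(nD))$ and use $O(nD)$ nonscalar multiplications. The two products by fixed polynomials act separately on the $D$ coordinates of $R$, and take $O(D\M(n))=O(\M(nD))$ operations, none of them nonscalar. A product in $\A_\Lambda/I_s$ takes $O(\M(sD))$ operations, of which $O(sD)$ are nonscalar. By \eqref{eq:geometric}, Lemma~\ref{lem:newton} and the final product stay within the same bounds. Hence an elementary substitution has cost $(\M(n^k),n^k)$.

The inverse of this elementary map has $r$-th component $h$, where $G(x',h)=x_r$. If $H\equiv h$ modulo $\m^s$ with $s\geq2$, then as in \eqref{eq:reversion},
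\[
	h\equiv H-\frac{G(x',H)-x_r}{(\partial G/\partial x_r)(x',H)}\pmod{\m^{2s}}.
\]
The denominator has constant term $1$. This step consists of two elementary substitutions, one reciprocal and one product modulo $\m^{2s}$, and has cost $(\M(s^k),s^k)$. Starting from $H=x_r$ and doubling $s$ shows that an elementary inversion has cost $(\M(n^k),n^k)$.

Finally, suppose $g_i=x_i$ for all $i>r$, and let $e_r$ be the elementary map with $r$-th component $g_r$. Then $g\circ e_r^{-1}$ is tangent to the identity, and its $i$-th component is $x_i$ for all $i\geq r$. Descending from $r=k$ produces a factorization
\[
	g=e_1\circ e_2\circ\cdots\circ e_k
\]
into elementary maps, together with their inverses. This takes $k$ elementary inversions and at most $k^2$ elementary substitutions. Then $F\circ g$ requires $k$ further elementary substitutions, and the components of $g^{-1}=e_k^{-1}\circ\cdots\circ e_1^{-1}$ require at most $k^2$. Lemma~\ref{lem:closure} completes the proof.
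\end{proof}

\subsection{Lower bounds}
\label{ssect:lower}

It remains to check that the nonscalar bounds are sharp, and to compare the modulus $x^n$ with other moduli. The arguments are the standard dimension and degree arguments, carried out over $\Lambda$.

\begin{thm}
\label{thm:sharp}
Over every field, composition modulo $x^n$, reversion modulo $x^n$ and power projection have border nonscalar complexity $\Theta(n)$. For fixed $k$, the composition map of Theorem~\ref{thm:multivariable} has border nonscalar complexity $\Theta(n^k)$.
\end{thm}

\begin{proof}
The upper bounds were proved above. Consider a circuit with $t$ nonscalar multiplications. Modulo polynomials of degree at most one, its outputs span a $\Lambda$-space of dimension at most $t$. The rank of a matrix over $K[\eps]$ cannot increase on setting $\eps=0$. So the components of any map which the circuit approximates also span a space of dimension at most $t$ modulo polynomials of degree at most one.

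For composition, the monomial $f_1g_j$ occurs in the coefficient of $x^j$ and in no other. Hence $t\geq n-1$. In several variables, take the coefficient of $x_1$ in $F$ times the coefficient of $x^\alpha$ in $g_1$, for $2\leq|\alpha|<n$. This monomial occurs only in the coefficient of $x^\alpha$ in $F\circ g$, which gives $t=\Omega(n^k)$. For power projection, the polynomials $w(g^j)$ with $1\leq j<n$ are nonzero and homogeneous of the distinct degrees $j+1$. Again $t\geq n-1$.

For reversion, give $g_i$ the weight $i-1$. Then $h_j$ is homogeneous of weight $j-1$, so it suffices to count the $h_j$ having a nonlinear term. With $\phi=g-x$, the part of $h$ which is quadratic in the $g_i$ is $\phi\phi'$. For $j\geq4$ the monomial $g_2g_{j-1}$ thus has coefficient $j+1$ in $h_j$. This is nonzero in $K$ for at least $\lfloor(n-4)/2\rfloor$ indices $j$ with $4\leq j<n$.
\end{proof}

The size bound is likewise tied to multiplication. Suppose the characteristic is not $2$, and let $a,b$ have degree less than $n$. Then $2ab$ can be read off from the composition of $y^2$ with $x(a+x^{2n}b)$ modulo $x^{4n+1}$. Any improvement of the size in Theorem~\ref{thm:composition} would therefore give a border algorithm for polynomial multiplication of the improved size.

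The next statement is Strassen's degree argument \cite{Strassen}. Together with Theorem~\ref{thm:composition}, it separates truncated composition from composition modulo a polynomial with simple roots.

\begin{prop}
\label{prop:separable}
Let $p\in K[x]$ be separable of degree $n\geq4$ with $p(0)=0$. The map $(f,g)\mapsto f(g)\bmod p$, for $\deg f<n$, $\deg g<n$ and $g(0)=0$, has border nonscalar complexity at least $(n-1)\log_2(n-2)$.
\end{prop}

\begin{proof}
It may be assumed that $K$ is algebraically closed. Choose $d\in\{n-2,n-1\}$ not divisible by the characteristic, and specialize $f=y^d$. The values $z_1,\ldots,z_{n-1}$ of $g$ at the nonzero roots of $p$ are linear coordinates for $g$. An approximating circuit with $t$ nonscalar multiplications thus yields one, with at most as many, whose output $C\in K[\eps][z]^{n-1}$ reduces to $(z_1^d,\ldots,z_{n-1}^d)$.

At $\eps=0$ the system $C(z)=(1,\ldots,1)$ has $d^{n-1}$ solutions, each with invertible Jacobian. By Hensel's lemma they lift to distinct solutions over $K[[\eps]]$ with invertible Jacobian. These are isolated solutions over an algebraic closure of $K((\eps))$.

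On the other hand, introduce one new unknown for each nonscalar multiplication. The system is then equivalent to at most $t$ quadratic equations together with affine equations. By B\'ezout's inequality it has at most $2^t$ isolated solutions. Hence $2^t\geq d^{n-1}$.
\end{proof}

\begin{rem}
\label{rem:exact}
Let $K$ be infinite, and fix $n$. For all but finitely many values of $q$ in $K$, the circuit of Theorem~\ref{thm:composition} specializes to an exact circuit over $K$ for $f\circ_qg$. The coefficients of this map are polynomials in $q$, and composition is its value at $q=1$. So, for an absolute constant $C$, composition lies in the Zariski closure of the maps computed exactly with at most $Cn$ nonscalar multiplications. No Zariski closed condition can therefore certify a superlinear nonscalar lower bound for it.

The value $q=1$ is among the excluded ones, as \eqref{eq:recursion} shows, and the intermediate results grow without bound as $q$ approaches $1$. No claim is made about numerical stability or bit complexity. Whether composition can be computed {\em exactly} with $O(\M(n))$ operations, or with $O(n)$ nonscalar multiplications, is not decided by the results above.
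\end{rem}

\end{document}
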